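\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathfrak{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The degree needed to lift a typical closed geodesic to a simple curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed geodesic on a compact negatively curved surface lifts to a simple curve in some finite cover. We show that for almost every closed geodesic of length at most $L$, the least degree of such a cover is asymptotic to $\delta L/(|\chi|\log L)$, where $\delta$ is the entropy and $\chi$ is the Euler characteristic. We also bound the number of closed geodesics that have few self-intersections in some cover of given degree. It follows that in every cover whose degree $d$ is a definite fraction below this threshold, a typical geodesic still has at least a constant times $L^2/d$ self-intersections.
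\end{abstract}

\maketitle

\section{Introduction}

Let $\S$ be a compact, connected, orientable surface with Euler characteristic $\chi<0$. Let $X$ be a negatively curved metric on $\S$ for which the boundary, if any, is geodesic. One way to measure how far a closed geodesic is from being simple is to count its self-intersections, and Sapir \cite{Sapir} bounded the number of geodesics of given length in these terms. A second way comes from Scott's theorem \cite{Scott} that every closed geodesic becomes simple in a finite cover: one can ask how large the cover must be. In this paper we answer the second question asymptotically for almost every closed geodesic, and we relate it to the first.

\subsection{Statement of results}

Closed geodesics are oriented, and primitive unless we say otherwise. Let $\G^c(L)$ be the set of those with length $l(\gamma)\le L$, and let $\delta$ be the topological entropy of the geodesic flow. An \textbf{elevation} of $\gamma$ to a finite cover is a closed geodesic that projects onto $\gamma$. It is a \textbf{lift} if it does so with degree one. Let $\deg(\gamma)$ be the least degree of a cover in which $\gamma$ has a simple lift, and set
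\[
 D(L)=\frac{\delta L}{|\chi|\log L}.
\]

\begin{theorem}\label{thm:Main}
For every $\epsilon>0$, the proportion of $\gamma\in\G^c(L)$ with
\[
 (1-\epsilon)D(L)\le \deg(\gamma)\le(1+\epsilon)D(L)
\]
tends to $1$ as $L\to\infty$. The same is true if simple lifts are replaced by simple elevations.
\end{theorem}

For example, if $X$ is a closed hyperbolic surface, then the smallest cover in which a typical geodesic of length $L$ is simple has genus $(\frac12+o(1))L/\log L$, whatever $X$ is. Theorem \ref{thm:Main} also holds for word length on a surface with boundary (Section \ref{sec:Word}).

The lower bound comes from a counting problem. Let $\G^c(L,K,d)$ be the set of $\gamma\in\G^c(L)$ that have an elevation with at most $K$ self-intersections in some cover of degree at most $d$. The sets studied in \cite{Sapir} are those with $d=1$.

\begin{theorem}\label{thm:Count}
There is a constant $C$, depending only on $X$, so that for all $L,d\ge1$ and $K\ge0$,
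\[
 \#\G^c(L,K,d)\le\exp\Big(|\chi|\,d\log d+Cd\log\big(2+\tfrac Ld\big)+C\sqrt{dK}\Big).
\]
\end{theorem}

Thus self-intersections persist in large numbers until the degree is almost $D(L)$.

\begin{cor}\label{cor:Cutoff}
There is a constant $c>0$, depending only on $X$, with the following property. Fix $0<\epsilon<1$. For all but an exponentially small proportion of $\gamma\in\G^c(L)$, every elevation of $\gamma$ to every cover of degree $d\le(1-\epsilon)D(L)$ has more than $c\,\epsilon^2L^2/d$ self-intersections.
\end{cor}

We do not determine the best constant in Corollary \ref{cor:Cutoff}. The two theorems together describe how the number of geodesics that become simple in degree $d$ passes from polynomial to exponential growth.

\begin{cor}\label{cor:Growth}
If $L\to\infty$ and $d\ge L^{1-o(1)}$, then
\[
 \log\#\G^c(L,0,d)=(1+o(1))\min\{\delta L,\ |\chi|\,d\log L\}.
\]
If $\S$ is closed, then $\log\#\G^c(L,0,d)\asymp\min\{L,\ d\log L\}$ for all $d\ge1$ and all large $L$.
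\end{cor}

Here $\asymp$ means that the ratio is bounded above and below by positive constants depending only on $X$.

\subsection{Previous results}

By Margulis \cite{Margulis}, and Parry and Pollicott \cite{PP} when there is boundary,
\begin{equation}\label{eq:Margulis}
 \#\G^c(L)\asymp e^{\delta L}/L
\end{equation}
for large $L$. Simple closed geodesics grow polynomially, with asymptotics due to Mirzakhani \cite{Mirzakhani}. Sapir \cite{Sapir} showed that at most $(CL)^{C\sqrt K}$ geodesics in $\G^c(L)$ have at most $K$ self-intersections, and Aougab and Souto \cite{AS} showed that the curves with at most $K$ self-intersections form at most $e^{C\sqrt K}$ mapping class group orbits. The point of Theorem \ref{thm:Count} is its dependence on $d$.

The worst case for $\deg(\gamma)$ is understood. Patel \cite{Patel} proved that $\deg(\gamma)\le Cl(\gamma)$, and Gaster \cite{Gaster} found curves for which the degree is linear in the length. Aougab, Gaster, Patel and Sapir \cite{AGPS} gave a bound that is linear in the self-intersection number.

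The typical case was first studied by Gupta and Kapovich \cite{GK}, who proved a lower bound of order $\log^{1/3}L$ for random words on surfaces with boundary. The closest earlier work is by Aougab and Gaster \cite{AG}. For random words in a minimal generating set on a punctured surface, they placed the degree between constant multiples of $L/\log L$ and $L$. Our main contribution is the upper bound in Theorem \ref{thm:Main}, which is a construction of covers. As far as we know, no upper bound of the form $o(L)$ was available.

Several ideas in the proof have precedents. Matching subwords of logarithmic length is the mechanism behind the asymptotic for the stable commutator length of a random word, due to Calegari and Walker \cite{CW}, and behind Lupanov's bound for Boolean circuits \cite{Lupanov}. Lalley \cite{Lalley} represented Gibbs states as concatenations of independent words, and Section \ref{sec:Independent} proves a version suited to our purposes. Ordering strands by their futures, as in Section \ref{sec:Count}, is familiar from Lorenz knots \cite{BW}. To close up a surface we use a theorem of Lazarovich, Levit and Minsky \cite{LLM}.

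Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $X$ and on choices made once and for all.

\section{Counting geodesics in covers of bounded degree}\label{sec:Count}

Theorem \ref{thm:Count} is the product of the bounds in the next two lemmas.

\begin{lem}\label{lem:Covers}
The number of connected covers of $\S$ of degree at most $d$ is at most $\exp(|\chi|d\log d+Cd)$.
\end{lem}

\begin{proof}
The number of subgroups of index $j$ in $\pi_1(\S)$ is at most $\#\Hom(\pi_1(\S),S_j)/(j-1)!$. If $\S$ has boundary, there are $(j!)^{1+|\chi|}$ homomorphisms. If $\S$ is closed, the Frobenius--Mednykh formula says that there are $(j!)^{1+|\chi|}\sum_V(\dim V)^{\chi}$, where $V$ runs over the irreducible representations of $S_j$. This sum has at most $2^j$ terms, each at most $1$. Now sum over $j\le d$.
\end{proof}

\begin{lem}\label{lem:OneCover}
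Fix a cover of degree at most $d$. The number of $\gamma\in\G^c(L)$ that have an elevation to this cover with at most $K$ self-intersections is at most $\exp(Cd\log(2+L/d)+C\sqrt{dK})$.
\end{lem}

\begin{proof}
At the cost of multiplying $L$ by a constant, we may assume that $X$ is hyperbolic. If $\S$ is closed, take a geodesic triangulation whose vertices lie on no closed geodesic. Otherwise, cut $\S$ along disjoint arcs into right-angled hexagons. In both cases the dual graph is trivalent, and $\gamma$ follows a closed non-backtracking path in it with $r\le CL$ edges. The dual graph in the cover has $E\le Cd$ oriented edges.

Let $(e_i)_{i\in\mathbb Z}$ be the periodic path followed by the elevation. The projection of $e_1\dots e_r$ determines $\gamma$. Call $i\in\{1,\dots,r\}$ a \textbf{passage} through the oriented edge $e_i$. Order the passages through each oriented edge from left to right, according to the lexicographic order of their future sequences of left and right turns. There are no ties, because the elevation is primitive. For each oriented edge, record
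\begin{itemize}
 \item the number of passages, and how many of them next turn left;
 \item the binary word that says, for each passage in order, whether it arrived from the left or from the right.
\end{itemize}
Record also the edges and positions of the passages $1$ and $r$.

These data determine $e_1\dots e_r$. Indeed, the passages that turn left form an initial segment in the order. For each turn from $e$ to $e'$, the map $i\mapsto i+1$ is the order-preserving bijection from the passages through $e$ that continue to $e'$, other than $r$, to the passages through $e'$ that arrive from $e$, other than $1$.

An \textbf{inversion} of one of the binary words is a pair of passages, of which the one that arrived from the right comes first in the order. In the universal cover, the two corresponding geodesics merge in one order, run through a common chain of cells, and separate in the opposite order. So they cross in that chain. The crossing determines the chain, and hence the inversion. Therefore there are at most $K$ inversions in total.

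A binary word is determined by the number of letters of each kind together with a partition of its number of inversions. So, apart from the two marked passages, the data consist of $3E$ non-negative integers with sum at most $3r$, and $E$ partitions with total size at most $K$. The integers and the marked passages can be chosen in at most $\exp(Cd\log(2+L/d))$ ways. For every $t>0$, the number of choices for the partitions is at most
\[
 e^{tK}\prod_{j\ge1}(1-e^{-tj})^{-E}\le\exp\Big(tK+\frac{\pi^2E}{6t}\Big).
\]
The infimum over $t$ is at most $\exp(C\sqrt{dK})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Cutoff}]
Let $d\le(1-\epsilon)D(L)$ and $K=c\,\epsilon^2L^2/d$. The exponent in Theorem \ref{thm:Count} is at most
\[
 (1-\epsilon)\delta L+O\Big(\frac{L\log\log L}{\log L}\Big)+C\sqrt c\,\epsilon L.
\]
If $c$ is small and $L$ is large, this is less than $(1-\epsilon/3)\delta L$. Sum over $d$ and compare with (\ref{eq:Margulis}).
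\end{proof}

\section{Strategy of the proof}

It remains to build a cover of degree close to $D(L)$ in which a typical $\gamma\in\G^c(L)$ is simple. We cut $\gamma$ into $N\approx\delta L/\log L$ blocks, each of length slightly less than $\delta^{-1}\log L$. There are far fewer than $N$ possible blocks, so most blocks are repeated many times. In the cover, blocks with the same middle will run in parallel, and their length will cost almost nothing. Each transition from one block to the next will cost one unit of Euler characteristic. The result is a surface with Euler characteristic about $-N$, which accounts for a degree of $N/|\chi|$.

There are two difficulties. Parallel blocks must separate at both ends without crossing. Also, the surface must have boundary much shorter than $N$, or else completing it to a finite cover would change the constant. The proof goes as follows.
\begin{itemize}
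 \item We write closed geodesics as cyclic words (Section \ref{sec:Words}).
 \item We choose special words, called junctions and switches. The junctions run through a surface with large area and short boundary, and the switches make parallel blocks branch apart. If the special words in $\gamma$ are evenly distributed, we can build the cover (Proposition \ref{prop:Build}).
 \item We replace a random closed geodesic by a product of independent random words (Proposition \ref{prop:Independent}).
 \item We show that such a product can be cut into blocks so that the special words are evenly distributed (Proposition \ref{prop:Random}).
\end{itemize}

\section{Geodesics as words}\label{sec:Words}

Rescaling $X$ does not change the statements, so we assume that its curvature is at most $-1$. If $\S$ is closed, let $\alpha$ be a non-separating simple closed geodesic. Otherwise, let $\alpha$ be a non-separating simple geodesic arc orthogonal to the boundary. Choose a positive side of $\alpha$, a base point $p$ in the interior of $\alpha$, and a simple loop $s$ that meets $\alpha$ only at $p$, crossing it in the positive direction.

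Fix a lift of $p$ to the universal cover $\tilde\S$, and call it $p$ as well. The lift $\tilde\alpha$ through $p$ divides $\tilde\S$ into two closed convex sets, $H$ on the positive side and $H^-$ on the negative side. We call their translates \textbf{half-planes}. The stabilizer $A$ of $H$ is infinite cyclic if $\S$ is closed, and trivial otherwise. Distinct lifts of $\alpha$ are at distance at least $c$, and no non-trivial deck transformation preserves two of them.

Two translates of $H$ inside the interior of $H$ are nested or disjoint. For each maximal one, choose a deck transformation $t$ so that it equals $tH$. Call the set $\A$ of chosen elements the set of \textbf{letters}. Since $A$ acts freely on the maximal translates and cocompactly on $\tilde\alpha$, we can arrange that
\begin{itemize}
 \item $s\in\A$ and $A\cdot\A=\A$;
 \item for each $t\in\A$, the point $tp$ is within $C$ of the point of $t\tilde\alpha$ closest to $\tilde\alpha$.
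\end{itemize}
A \textbf{word} is a non-empty finite sequence of letters. Every translate of $H$ in the interior of $H$ is $uH$ for exactly one word $u$, so we identify words with their products in $\pi_1(\S,p)$. If $gH$ lies in the interior of $H$, then $g$ is a word times an element of $A$, so $gt$ is a word for every letter $t$. Let $r(u)$ be the number of letters of $u$, let $l(u)$ be its translation length, and let $\|u\|=d(p,up)$.

\begin{lem}\label{lem:Cyclic}
The closed geodesics, primitive or not, that cross $\alpha$ exactly $r\ge1$ times in the positive direction correspond bijectively to the cyclic words with $r$ letters. A primitive one is represented by exactly $r$ words.
\end{lem}

\begin{proof}
A lift of the geodesic enters a nested sequence $(H_i)_{i\in\mathbb Z}$ of translates of $H$, with $H_{i+1}$ maximal in $H_i$. Choose any $g$ with $gH=H_{i-1}$, let $t$ be the letter with $gtH=H_i$, and put $g_i=gt$. Because $A\cdot\A=\A$, the element $g_i$ does not depend on the choice of $g$. So the sequence of letters $g_{i-1}^{-1}g_i$ is canonical and has period $r$, and the product over a period is in the conjugacy class of the geodesic. Conversely, applying this procedure to the axis of a word $u$ returns the letters of $u$. If two rotations of the word agree, then it is a proper power.
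\end{proof}

\begin{lem}\label{lem:Metric}
There is a constant $0<\theta<1$ so that the following hold for all words $u,v$ and letters $t,t'$.
\begin{enumerate}
 \item $\|u\|+\|v\|-C\le\|uv\|\le\|u\|+\|v\|$.
 \item $\|u\|\ge c\,r(u)$ and $\|u\|-C\le l(u)\le\|u\|$.
 \item $\big|\,\|tvt'\|-\|tv\|-\|vt'\|+\|v\|\,\big|\le C\theta^{r(v)}$. Here $v$ may be empty.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=u't$, where $u'$ may be empty. The convex sets $u'H^-$ and $uH$ are at distance at least $c$. So the nearest point projection of the first to the second has bounded diameter, and by the choice of letters it lies within $C$ of $up$. As $p\in u'H^-$, every geodesic from $p$ to a point of $uH$ passes within $C$ of $up$. This proves (1). The geodesic from $p$ to $up$ meets $r(u)+1$ lifts of $\alpha$, and $l(u)=\lim\|u^j\|/j$. This proves (2).

For empty $v$, (3) follows from (1). Otherwise, consider the points $p$, $tp$, $tvp$ and $tvt'p$. The three ways to pair them give the sums of distances
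\[
 a_1=\|tvt'\|+\|v\|,\qquad a_2=\|tv\|+\|vt'\|,\qquad a_3=\|t\|+\|t'\|.
\]
For any four points of a CAT$(-1)$ space, each of $e^{a_1/2},e^{a_2/2},e^{a_3/2}$ is at most the sum of the other two \cite{NS}. So $|e^{a_1/2}-e^{a_2/2}|\le e^{a_3/2}$. By (1), both $a_1$ and $a_2$ are at least $a_3+2\|v\|-C$. Hence $|a_1-a_2|\le Ce^{-\|v\|}$, and (2) finishes the proof.
\end{proof}

\begin{lem}\label{lem:WordCount}
There are at most $Ce^{\delta t}$ words with $\|u\|\le t$. There is also a constant $c_0>0$ so that at most $Ce^{(\delta-c)t}$ closed geodesics of length at most $t$ cross $\alpha$ positively at most $c_0t$ times, and at most $Ce^{(\delta-c)t}$ words have $\|u\|\le t$ and $r(u)\le c_0t$.
\end{lem}

\begin{proof}
Non-primitive geodesics contribute $O(te^{\delta t/2})$, and a geodesic of length at most $t$ is represented by at most $Ct$ words. So the first statement follows from (\ref{eq:Margulis}), and the third from the second.

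For the second we use Kifer's large deviation theorem \cite{Kifer}. It says that if a closed set of invariant probability measures for the geodesic flow does not contain the measure of maximal entropy, then the closed orbits whose orbital measures lie in this set grow at an exponential rate less than $\delta$. Take a continuous function $f\ge0$, supported near a recurrent vector that crosses $\alpha$ positively and positive at that vector, whose integral along any closed geodesic is at most the number of positive crossings. The measure of maximal entropy gives $f$ positive integral. Apply the theorem to the measures that give $f$ integral at most $2c_0$, for $c_0$ small. This deals with lengths between $t/2$ and $t$, and shorter geodesics are negligible.
\end{proof}

\section{Building a cover}

In this section there is no randomness. We fix integers $m\ge2$ and $J\ge1$. The constants $C$ and $c$ do not depend on them.

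\subsection{Junctions and switches}

Let $\Sigma$ be $\S$ cut along $\alpha$. Glue $m$ copies of $\Sigma$ end to end to get a subsurface $W$ of the infinite cyclic cover dual to $\alpha$. At its two ends are copies $\alpha_{\rm in}$ and $\alpha_{\rm out}$ of $\alpha$, containing points $p_{\rm in}$ and $p_{\rm out}$ over $p$. We name them so that the positive direction enters $W$ at $\alpha_{\rm in}$. Let $k=2-\chi(W)$. Then $k=m|\chi|+2$ if $\S$ is closed and $k=m|\chi|+1$ otherwise. In particular,
\begin{equation}\label{eq:km}
 m\le k/|\chi|.
\end{equation}

\begin{lem}\label{lem:TwoDiscs}
There are disjoint proper arcs $a_1,\dots,a_k$ that cut $W$ into two discs $\Delta^-\ni p_{\rm in}$ and $\Delta^+\ni p_{\rm out}$, with each arc adjacent to both discs.
\end{lem}

\begin{proof}
Join two discs by a band, and then attach further bands running from the first disc to the second, keeping the surface orientable. At every stage, each boundary component meets both discs. So we can choose the next band either to split a boundary component or to merge two of them. In this way we obtain every compact orientable surface with boundary, and the Euler characteristic determines the number of bands. Finally, isotope the decomposition to put $p_{\rm in}$ and $p_{\rm out}$ in the right discs.
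\end{proof}

Let $\xi_j\in\pi_1(\S,p)$ be the projection of the path in $W$ from $p_{\rm in}$ to $p_{\rm out}$ that crosses $a_j$ once and crosses no other arc. The $\xi_j$ are distinct, and $\xi_jH$ lies in the interior of $H$. Also fix, independently of $m$, two distinct elements $\sigma_0,\sigma_1$ represented by paths in $\Sigma$ that leave $p$ on the positive side of $\alpha$ and return on the negative side.

\begin{defi}
The \textbf{junctions} are the words $x_j=s\xi_js$, for $1\le j\le k$. The \textbf{switches} are the words $y_0=s\sigma_0s$ and $y_1=s\sigma_1s$.
\end{defi}

The switches satisfy
\begin{equation}\label{eq:Switch}
 y_0H\cap y_1H=\emptyset,\qquad y_0^{-1}H^-\cap y_1^{-1}H^-=\emptyset.
\end{equation}
Indeed, $\sigma_0H$ and $\sigma_1H$ are maximal, so they are disjoint or equal. If they are equal, then $\sigma_1=\sigma_0a$ with $1\ne a\in A$, and $sH$ is disjoint from $asH$. The second statement is symmetric.

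\subsection{Blocks and their labels}

A \textbf{class} is a tuple
\[
 \cl=(g_0,\dots,g_{J-1},z,h_{J-1},\dots,h_0),
\]
where $z$ is a word and the other entries are words or are empty. Its \textbf{size} and \textbf{weight} are
\[
 |\cl|=\|z\|+\sum_{i=0}^{J-1}(\|g_i\|+\|h_i\|),\qquad Q(\cl)=\sum_{i=0}^{J-1}2^{-i}(\|g_i\|+\|h_i\|).
\]
For $b,b'\in\{0,1\}^J$, put
\[
 g(b)=g_0y_{b_1}g_1y_{b_2}\cdots g_{J-1}y_{b_J},\qquad h(b')=y_{b'_J}h_{J-1}\cdots y_{b'_2}h_1y_{b'_1}h_0.
\]

Suppose that a closed geodesic $\gamma$ is represented by a cyclic word
\[
 x_{j_1}v_1x_{j_2}v_2\cdots x_{j_N}v_N.
\]
We call the words $v_i$ \textbf{blocks}. Suppose that some of the blocks are declared \textbf{regular}, and that each regular block comes with an expression $v_i=g(b)\,z\,h(b')$ for a class $\cl$ with $\|z\|\le2^{J+1}$. Its \textbf{left label} is $(j_i,b)$ and its \textbf{right label} is $(j_{i+1},b')$. There are $B=k2^J$ possible labels on each side.

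\begin{prop}\label{prop:Build}
Suppose that for each class $\cl$, every pair of a left and a right label occurs for at most $M_\cl$ regular blocks of class $\cl$. Let
\[
 P=\sum_\cl B^2M_\cl,\qquad P'=\sum_\cl B^2M_\cl\,Q(\cl),\qquad I=\sum_{v_i\text{ not regular}}\|v_i\|.
\]
Then
\[
 \deg(\gamma)\le(1+2^{-J})\frac{P}{|\chi|}+C\,\frac{P+P'}{k}+CkI.
\]
\end{prop}

When the labels are evenly distributed, $P$ is close to the number of blocks. The proof occupies the rest of the section.

\subsection{Grouping blocks into bundles}

Fix a class $\cl$. Call $g(b)^{-1}H^-$ a \textbf{left half-plane}, with base point $g(b)^{-1}p$. Call $zh(b')H$ a \textbf{right half-plane}, with base point $zh(b')p$. A path from the first base point to the second projects to the block $g(b)zh(b')$. For every word $u$ we have $uH\subset H$ and $u^{-1}H^-\subset H^-$. So by (\ref{eq:Switch}) these $2^{J+1}$ half-planes are pairwise disjoint. The left ones lie in $H^-$ and the right ones lie in $H$.

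In $\Delta^-$, draw $k$ disjoint arcs from points near $p_{\rm in}$ to the midpoints of $a_1,\dots,a_k$. Extend them backwards along $k$ parallel copies of $s$. They then start at $k$ points of $\alpha$ near $p$, indexed by $j$. Mark the lifts of these points near the base point of each right half-plane. In the same way, draw disjoint arcs in $\Delta^+$ from the midpoints of the $a_j$ to points near $p_{\rm out}$, extend them forwards along $s$, and mark the lifts of their endpoints near the base point of each left half-plane. Now every label corresponds to a marked point.

Removing the interiors of the left and right half-planes from $\tilde\S$, and adding the ideal boundary, gives a closed disc. The line $\tilde\alpha$ separates the left marked points from the right ones. Number the labels on each side by $1,\dots,B$ in their order along the boundary of this disc, starting from the same end of $\tilde\alpha$. Labels that belong to the same half-plane are consecutive. Any set of pairs $(t,t')$ that is strictly increasing in both coordinates can be joined by disjoint arcs in the disc.

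For $0\le\sigma<B$, the pairs with $t'-t\equiv\sigma\pmod B$ form two such sets, one with $t'-t=\sigma$ and one with $t'-t=\sigma-B$. We call each of them a \textbf{bundle}. Take $M_\cl$ copies of every non-empty bundle. By hypothesis, we can give each regular block of class $\cl$ its own place in one of these copies, at the pair given by its labels. Some places may stay empty.

A bundle \textbf{uses} the half-planes to which its labels belong. The two bundles with a given $\sigma$ divide the left labels into two intervals, and likewise the right labels. So between them they use at most $2^J+1$ half-planes on each side, counted with multiplicity. We also give each block $v$ that is not regular a bundle of its own, which uses the left half-plane $H^-$ and the right half-plane $vH$. Altogether, the number of half-planes used on each side is at most an integer $q$ with
\begin{equation}\label{eq:q}
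 q\le\sum_\cl BM_\cl(2^J+1)+CI=(1+2^{-J})\frac Pk+CI.
\end{equation}

For each bundle, let $\Omega$ be a copy of $\tilde\S$ with the interiors of the half-planes it uses removed. This set is convex. For a bundle of class $\cl$, we can connect the base points in $\Omega$ by following the words $z$, $g(b)$ and $h(b')$ outwards from the middle. This requires one segment for $z$, at most $2^{J-i}$ segments for each of $g_i$ and $h_i$, and at most $2^{J+2}$ segments for switches. The total length is at most $2^J(Q(\cl)+C)$. Summing over all bundles, these connecting graphs have total length
\begin{equation}\label{eq:Lambda}
 \Lambda\le\sum_\cl2BM_\cl\,2^J(Q(\cl)+C)+I\le C\,\frac{P+P'}k+I.
\end{equation}

\subsection{Gluing the bundles together}

Take $q$ copies of $\Delta^-$ and $q$ copies of $\Delta^+$. Assign a different copy of $\Delta^-$ to each use of a right half-plane, and a different copy of $\Delta^+$ to each use of a left half-plane. Each block then ends at a copy of $\Delta^-$ and starts at a copy of $\Delta^+$.

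For each $i$, glue the side $a_{j_i}$ of the disc where $v_{i-1}$ ends to the side $a_{j_i}$ of the disc where $v_i$ starts. Blocks in the same bundle have different left labels and different right labels, so no side is glued twice. For each $j$, pair up the remaining sides $a_j$ of the copies of $\Delta^-$ and $\Delta^+$ arbitrarily. The result is a $q$-sheeted cover $Y$ of $W$, possibly disconnected.

Extend $Y$ to a cover of $\S$ by attaching a half-plane, or the quotient of a half-plane by a subgroup of $A$, along each component of the preimage of $\alpha_{\rm in}\cup\alpha_{\rm out}$. From the point $p_{\rm out}$ in each copy of $\Delta^+$, a lift of $s$ leads out of $Y$ to the base point of a copy of $sH$. From the point $p_{\rm in}$ in each copy of $\Delta^-$, a lift of $s^{-1}$ leads to the base point of a copy of $s^{-1}H^-$. These $2q$ arcs are disjoint because $s$ is simple. The $2q$ half-planes are embedded and disjoint, because the sets $asH$ for $a\in A$ are pairwise disjoint, and so are the sets $as^{-1}H^-$.

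For each disc that was assigned to a bundle, remove the interior of its half-plane. Glue the exposed lift of $\alpha$ to the corresponding side of the piece $\Omega$ of that bundle, matching base points and respecting the projections to $\S$. We have only cut and reglued covers along lifts of $\alpha$, so we obtain a cover $\hat\S$ of $\S$.

\begin{claim}\label{cla:Simple}
The geodesic $\gamma$ has a simple lift to $\hat\S$.
\end{claim}

\begin{proof}
For each block, join the marked points of its two labels inside the piece $\Omega$ of its bundle. We can do this by disjoint arcs. For each junction, use the arc that we drew along $s$ and through $\Delta^-$ to $a_{j_i}$, followed by the arc from $a_{j_i}$ through $\Delta^+$ and along $s$. These arcs are disjoint too. Together they form an embedded closed curve whose projection is freely homotopic to $x_{j_1}v_1\cdots x_{j_N}v_N$. Its geodesic representative is a simple lift of $\gamma$.
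\end{proof}

\subsection{Passing to a finite cover}

Let $Z\subset\hat\S$ be the union of $Y$, the $2q$ lifts of $s^{\pm1}$, and the connecting graphs in the pieces $\Omega$. Each $\Omega$ is simply connected and is attached along contractible sets. So $Z$ carries the fundamental group of each component of $\hat\S$, and $\hat\S$ is homotopy equivalent to $Y$ with some trees attached at no more than $2q$ points in all.

\begin{claim}\label{cla:Finite}
We have $\deg(\gamma)\le qm+C(q+\Lambda)$.
\end{claim}

\begin{proof}
First suppose that $\S$ has boundary. Extend $\alpha$ to a system of disjoint geodesic arcs, orthogonal to the boundary, that cut $\S$ into one disc. The dual graph is a rose. The surface $Y$ consists of $qm$ lifts of the disc, and the rest of $Z$ meets at most $C(q+\Lambda)$ more. The subgraph that these discs span, in the graph covering the rose, carries the fundamental group. So the union of these discs contains the simple lift of $\gamma$. Each petal of the rose defines a partial permutation of the discs. Extending these to permutations, as in Hall's theorem \cite{Hall}, gives a finite cover made of the same discs, in which the lift is still simple.

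Now suppose that $\S$ is closed, and fix a hyperbolic metric on it. Let $R$ be the convex core of the component of $\hat\S$ that contains the lift. Every component of $\hat\S$ has negative Euler characteristic, so
\[
 \Area(R)\le2\pi|\chi(\hat\S)|\le2\pi(qm|\chi|+2q).
\]
Since $Z$ carries the fundamental group, each boundary geodesic of $R$ is homotopic to its own boundary curve of a thin neighborhood of $Z$. The boundary of $Y$ has $X$-length $2q\,l(\alpha)$, independently of $m$. Hence $\partial R$ has length at most $C(q+\Lambda)$.

We now apply the theorem of Lazarovich, Levit and Minsky \cite[Theorem 1.2]{LLM}. It says that if a compact surface $R$ with locally convex boundary is isometrically embedded in a cover of a closed hyperbolic surface, then it embeds, compatibly with the projections, in a finite cover of area at most $\Area(R)+C\,\mathrm{length}(\partial R)$. Here $C$ depends only on the closed surface. As $R$ contains a simple curve in the class of the lift, dividing by $2\pi|\chi|$ gives the claim.
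\end{proof}

Proposition \ref{prop:Build} follows by substituting (\ref{eq:km}), (\ref{eq:q}) and (\ref{eq:Lambda}) into Claim \ref{cla:Finite}.

\section{Reduction to independent words}\label{sec:Independent}

The letters of a random geodesic are not independent. The next proposition lets us group them into words that are.

\begin{prop}\label{prop:Independent}
There is a probability measure $\mu$ on words with the following properties.
\begin{enumerate}
 \item Every word has positive mass, and $\sum_u\mu(u)e^{c\|u\|}<\infty$.
 \item Let $u_1,u_2,\dots$ be independent with law $\mu$, and let $w_T=u_1\cdots u_T$. For every set $\B$ of closed geodesics with lengths in $(L-1,L]$,
 \[
  \#\B\le C\,\frac{e^{\delta L}}L\,\P\big(\text{some }w_T\text{ represents an element of }\B\big)+Ce^{(\delta-c)L}.
 \]
\end{enumerate}
\end{prop}

\begin{proof}
For a word $tvt'$ with at least two letters, let $V(tvt')=\|tvt'\|-\|tv\|-\|vt'\|+\|v\|$. If $w=t_1\cdots t_r$, then by telescoping,
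\[
 \|w\|=\sum_i\|t_i\|+\sum_{i<j}V(t_i\cdots t_j).
\]
By Lemma \ref{lem:Metric}(3), there is a constant $C_1>0$ with $\delta|V(u)|\le C_1\theta^{r(u)}$. So
\[
 U(u)=-\delta V(u)+2C_1\theta^{r(u)}
\]
lies between $C_1\theta^{r(u)}$ and $3C_1\theta^{r(u)}$. Put $\kappa=2C_1\sum_{j\ge2}\theta^j$ and
\[
 F(w)=\prod_ie^{-\delta\|t_i\|-\kappa}\prod_{i<j}e^{U(t_i\cdots t_j)}.
\]
The terms that we added cancel up to a bounded error, so $F(w)\asymp e^{-\delta\|w\|}$.

Given $w$, declare each interval $[i,j]$ with $1\le i<j\le r$ to be open with probability $1-e^{-U(t_i\cdots t_j)}$, independently. Call the gap between two consecutive letters a \textbf{cut} if no open interval covers it. Define
\[
 \omega(w)=F(w)\,\P(w\text{ has no cut}).
\]
This is positive. For a factorization $w=u_1\cdots u_T$, the probability that no open interval covers a gap between factors is $F(u_1)\cdots F(u_T)/F(w)$. So the probability that the cuts are exactly these gaps is $\omega(u_1)\cdots\omega(u_T)/F(w)$. Summing over factorizations,
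\begin{equation}\label{eq:Renewal}
 F(w)=\sum_{w=u_1\cdots u_T}\omega(u_1)\cdots\omega(u_T).
\end{equation}

\begin{claim}\label{cla:NoCut}
A word with $r$ letters has no cut with probability at most $Ce^{-cr}$.
\end{claim}

\begin{proof}
Each gap is a cut with probability at least $p_0=\exp(-3C_1\sum_jj\theta^j)>0$. Fix a large integer $M$, and test every $M$-th gap. An interval with at most $M$ letters covers at most one tested gap. So the tested gaps avoid the short open intervals independently, and with probability $1-Ce^{-cr}$ at least $p_0r/(2M)$ of them do.

An interval with $j>M$ letters covers at most $2j/M$ tested gaps. To cover all the remaining ones, the long open intervals must have a total of $S\ge p_0r/4$ letters. With $\lambda=-\frac12\log\theta$,
\[
 \E\,e^{\lambda S}\le\exp\Big(3C_1r\sum_{j>M}\theta^{j/2}\Big)\le e^{\lambda p_0r/8}
\]
if $M$ is large enough. So this has probability at most $e^{-\lambda p_0r/8}$.
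\end{proof}

Consider the words with $t-1<\|u\|\le t$. Apply Claim \ref{cla:NoCut} to those with $r(u)>c_0t$, and use the two bounds on words in Lemma \ref{lem:WordCount}. We find that their total $\omega$-mass is at most $Ce^{-ct}$.

Next, $\sum_u\omega(u)\le1$. Otherwise some finite set of words would have mass $a>1$. Then (\ref{eq:Renewal}) would make $\sum_{\|w\|\le t}F(w)$ grow exponentially in $t$, whereas this sum is $O(t)$ by Lemma \ref{lem:WordCount}.

Let $\mu$ be $\omega$ divided by its total mass. Then (1) holds. Since $\mu\ge\omega$, equation (\ref{eq:Renewal}) gives
\[
 \sum_T\P(w_T=w)\ge F(w)\ge ce^{-\delta\|w\|}
\]
for every word $w$. By Lemmas \ref{lem:Cyclic} and \ref{lem:WordCount}, all but $Ce^{(\delta-c)L}$ elements of $\B$ are represented by at least $c_0L$ words, each with $\|w\|\le L+C$. So the expected number of $T$ for which $w_T$ represents an element of $\B$ is at least
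\[
 cLe^{-\delta L}\big(\#\B-Ce^{(\delta-c)L}\big).
\]
By Lemma \ref{lem:Metric}, at most $C$ values of $T$ have $l(w_T)\in(L-1,L]$. This proves (2).
\end{proof}

\section{Cutting a random word into blocks}

We keep the notation of Proposition \ref{prop:Independent}. In this section $0<\epsilon<1$ and $m$ are fixed, and $L\to\infty$. The constants $C$ and $c$ are still independent of $\epsilon$ and $m$, but the terms $o(\cdot)$ and $O(\cdot)$ may depend on them.

\begin{prop}\label{prop:Random}
With probability at least $1-C/\sqrt k-o(1)$, every closed geodesic $\gamma$ that has length in $(L-1,L]$ and is represented by some $w_T$ satisfies
\[
 \deg(\gamma)\le\frac{1+\epsilon}{1-\epsilon}\Big(1+\frac C{\sqrt k}+o(1)\Big)D(L).
\]
\end{prop}

\begin{proof}
Set
\[
 n=\frac{(1-\epsilon)\log L}\delta,\qquad J=\lceil\log_2n\rceil,\qquad N=\Big\lceil\frac{(1+\epsilon)L}n\Big\rceil.
\]
Let $\rho=\min\{\mu(y_0),\mu(y_1)\}$, which does not depend on $m$, and let $\rho'=\min\{\rho,\mu(x_1),\dots,\mu(x_k)\}$. We can generate each term $u_i$ together with a \textbf{type}, as follows. With probability $\rho$ it has type \emph{switch}, and its value is uniform in $\{y_0,y_1\}$. With probability $\rho'$ it has type \emph{junction}, and its value is uniform in $\{x_1,\dots,x_k\}$. Otherwise it is \emph{ordinary}, and its value is drawn from what remains of $\mu$. For the rest of the proof, ``switch'' and ``junction'' refer to types.

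Select the first junction in the sequence. After each selected junction, do the following.
\begin{enumerate}
 \item Select the next $J$ switches.
 \item Read further terms until their product has norm $\|\cdot\|$ at least $n$.
 \item Wait for $J$ more switches, and select the first junction after them. Also select the last $J$ switches before this junction.
\end{enumerate}
The word between two consecutive selected junctions is a block. Its selected switches express it as $g(b)zh(b')$ for a class $\cl$, where $z$ begins with the product in step (2). The classes $\cl_1,\cl_2,\dots$ of successive blocks are independent and identically distributed. Call a block regular if $|\cl|\le(1+\epsilon)n$. Then $\|z\|\le2^{J+1}$, as Proposition \ref{prop:Build} requires.

\begin{claim}\label{cla:Irregular}
With probability $1-o(1)$, the blocks among the first $N$ that are not regular have total norm $o(N)$, and each of the first $N+1$ blocks has norm at most $\sqrt L$, as does the word before the first junction.
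\end{claim}

\begin{proof}
The difference $|\cl|-n$ is at most the norm of the last term read in step (2), plus the sum of the norms of the terms read in steps (1) and (3). Step (2) reads at most $Cn$ terms by Lemma \ref{lem:Metric}(2). Steps (1) and (3) consist of $2J+1$ independent waits for a given type. The sum of the norms during one such wait has an exponential moment, by Proposition \ref{prop:Independent}(1). So there is $\lambda>0$, depending on $m$, with
\[
 \E\,e^{\lambda(|\cl|-n)}\le Cn\,e^{O(J)}=(\log L)^{O(1)}.
\]
The norm of a block is at most $|\cl|+CJ$. Hence the expected contribution of one block to the total is at most $L^{-\eta}$, for some $\eta>0$ depending on $m$ and $\epsilon$. Markov's inequality and a union bound give the claim.
\end{proof}

\begin{claim}\label{cla:Weight}
We have $\E\,Q(\cl)\le C$. So $\sum_{i\le N}Q(\cl_i)\le\sqrt k\,N$ with probability at least $1-C/\sqrt k$.
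\end{claim}

\begin{proof}
Call a stretch of terms up to and including the next switch a \textbf{run}. The sum of the norms in a run has mean $\E\|u_1\|/\rho\le C$. Each $g_i$ is a run without its last term, so $\E\|g_i\|\le C$.

Divide the terms after step (2) into independent runs $R_1,R_2,\dots$, and let $\tau$ be the first index greater than $J$ for which $R_\tau$ contains a junction. For $i\ge1$, the word $h_i$ is $R_{\tau-i}$ without its last term. Given $\tau$, this run is either unconditioned, or conditioned to contain no junction. The latter event has probability $\rho/(\rho+\rho')\ge\frac12$, so $\E\|h_i\|\le C$. Finally, $h_0$ is distributed as the product of the ordinary terms that precede the first term of another type, so $\E\|h_0\|\le C$. Now sum with the weights $2^{-i}$.
\end{proof}

For each class $\cl$ with $|\cl|\le(1+\epsilon)n$, let $N_\cl$ be the number of blocks of that class among the first $N$. Let $M_\cl$ be the largest number of them that share the same pair of labels. Note that $B^2M_\cl\ge N_\cl$.

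\begin{claim}\label{cla:Even}
With probability $1-o(1)$, we have $\sum_\cl(B^2M_\cl-N_\cl)\le L^{1-\epsilon^2/3}$.
\end{claim}

\begin{proof}
A class is a tuple of $2J+1$ words. Rounding up their norms to integers and using Lemma \ref{lem:WordCount}, we see that the number of classes in the sum is at most
\[
 (Cn)^{2J+1}e^{\delta(1+\epsilon)n}=L^{1-\epsilon^2+o(1)}.
\]

Condition on all the types, on which terms are selected, and on the values of the terms that are not selected. This determines the classes. The selection rule never looks at the value of a selected term, so the selected values are still independent and uniform. Thus the pair of labels of each block is uniform among the $B^2$ possibilities, and is independent of the labels of all blocks that are not adjacent to it.

The number of blocks of class $\cl$ with a given pair of labels therefore has mean $N_\cl/B^2$ and variance at most $3N_\cl/B^2$. Bounding the largest deviation by the square root of the sum of the squared deviations, we get $\E M_\cl\le N_\cl/B^2+\sqrt{3N_\cl}$. Since $B=O(\log L)$ and $\sum N_\cl\le N$, the Cauchy--Schwarz inequality gives
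\[
 \E\sum_\cl(B^2M_\cl-N_\cl)\le B^2\sqrt{3N\,L^{1-\epsilon^2+o(1)}}\le L^{1-\epsilon^2/2+o(1)}.
\]
The claim follows from Markov's inequality.
\end{proof}

Suppose that the conclusions of the three claims hold, and that $w_T$ represents a geodesic $\gamma$ of length in $(L-1,L]$. Call a block complete if the selected junction after it is one of $u_1,\dots,u_T$. By Lemma \ref{lem:Metric}(1), each complete block contributes at least $n-C$ to $\|w_T\|$. So for large $L$ there are at most $N$ complete blocks, and by Claim \ref{cla:Irregular} there is at least one.

Read $w_T$ cyclically. Merge the last complete block, everything after it, and the word before the first junction into a single block, which we declare not to be regular. It has norm $O(\sqrt L)$. Now Proposition \ref{prop:Build} applies to $\gamma$, with the numbers $M_\cl$ above. A regular class has $Q(\cl)\le2n$, so the claims give
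\[
 P\le N+o(N),\qquad P'\le\sqrt k\,N+o(N),\qquad I=o(N).
\]
Therefore $\deg(\gamma)\le(1+C/\sqrt k+o(1))N/|\chi|$. This is the stated bound.
\end{proof}

\section{The typical degree and the size of $\G^c(L,0,d)$}

\subsection{Proof of Theorem \ref{thm:Main}}
Corollary \ref{cor:Cutoff} gives the lower bound, for elevations and hence for lifts. It suffices to prove the upper bound for lifts.

Fix $\eta>0$, and let $\B_L$ be the set of closed geodesics with length in $(L-1,L]$ and $\deg(\gamma)>(1+\eta)D(L)$. Choose $\epsilon$ so that $\frac{1+\epsilon}{1-\epsilon}<1+\eta$. For every large enough $m$, Propositions \ref{prop:Independent} and \ref{prop:Random} give
\[
 \limsup_{L\to\infty}\ Le^{-\delta L}\,\#\B_L\le C/\sqrt k.
\]
Letting $m\to\infty$, we get $\#\B_L=o(e^{\delta L}/L)$. Now sum over $\B_L,\B_{L-1},\dots$. Since $D$ is eventually increasing, only $o(e^{\delta L}/L)$ elements of $\G^c(L)$ have degree greater than $(1+\eta)D(L)$. By (\ref{eq:Margulis}), this proves the theorem. \qed

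\subsection{Proof of Corollary \ref{cor:Growth}}
Both upper bounds follow from Theorem \ref{thm:Count} when $d\le L$, and from (\ref{eq:Margulis}) when $d>L$.

Suppose that $d\ge L^{1-o(1)}$, and let $L'=(1-\epsilon)\min\{L,|\chi|d\log L/\delta\}$. Then $\log L'\sim\log L$, so $D(L')\le(1-\epsilon+o(1))d$. By Theorem \ref{thm:Main}, at least half of $\G^c(L')$ lies in $\G^c(L,0,d)$. Using (\ref{eq:Margulis}) and letting $\epsilon\to0$ gives the first statement.

For $d\ge\sqrt L$, the same argument with $L'=c\min\{L,d\log L\}$ gives the lower bound in the second statement. So suppose that $\S$ is closed and $d<\sqrt L$. Let $a$ generate $A$, and consider the words
\[
 (a^{i_1}s)(a^{i_2}s)\cdots(a^{i_d}s),\qquad 0\le i_1,\dots,i_d\le c\sqrt L.
\]
For small $c$ and large $L$, they have length at most $L$. In the $d$-fold cyclic cover dual to $\alpha$, each has a lift that is obtained from the simple lift of $s^d$ by Dehn twists about the $d$ lifts of $\alpha$. So this lift is simple. By Lemma \ref{lem:Cyclic}, these words represent at least $(c\sqrt L)^d/(2d)$ primitive geodesics, which gives the lower bound. \qed

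\subsection{Word length}\label{sec:Word}
Suppose that $\S$ is a thickened rose with $e\ge2$ petals, and let $l(\gamma)$ be the cyclically reduced length of $\gamma$ in the corresponding free basis. Then Theorem \ref{thm:Main} holds with
\[
 D(L)=\frac{\log(2e-1)}{e-1}\cdot\frac L{\log L}.
\]
To see this, use a hyperbolic metric for the half-planes, take $\alpha$ dual to a petal, and take $p$ to be the midpoint of that petal. Let $\|u\|$ be the distance from $p$ to $up$ in the tree covering the rose. This is comparable to the hyperbolic distance. It is additive on words and equal to $l(u)$, so Lemma \ref{lem:Metric} holds. Equation (\ref{eq:Margulis}) holds with $\delta=\log(2e-1)$, and Lemma \ref{lem:WordCount} follows from the large deviation bound for the finite Markov chain of reduced words. No other property of the length was used. For such a basis, this closes the gap between the bounds of Aougab and Gaster.

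\end{document}
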